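\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defintro}[thmintro]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\numberwithin{equation}{section}

\title[Pythagorean triples and Laplacian eigenspaces]{Pythagorean triples and the Laplacian eigenspaces of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrecca and R\"oser showed that the Laplacian of a compact irreducible symmetric space $G/K$ has $G$-irreducible eigenspaces exactly when the rank is one. We give a short proof, in which Euclid's formula for Pythagorean triples supplies three representations with the same eigenvalue.

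A dimension count then frees the proof from the structure theory of symmetric spaces and extends it to all standard homogeneous spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a compact group $G$ act by isometries on a compact connected Riemannian manifold $M$. Every eigenspace $E_\lambda\subset C^\infty(M,\C)$ of the Laplacian $\Delta$ is a finite-dimensional $G$-module, and so is its subspace of real functions. When no symmetry is imposed, the eigenspaces of a generic metric are lines \cite{Uhlenbeck}. In the presence of $G$, the most one can ask is that they be irreducible.

\begin{defintro}
We call $M$ \emph{$G$-simple} if all the real modules $E_\lambda\cap C^\infty(M,\R)$ are irreducible, and \emph{complex $G$-simple} if all the complex modules $E_\lambda$ are.
\end{defintro}

The second property implies the first, and neither is affected by scaling the metric. Berger, Gauduchon and Mazet \cite[Prop.~C.I.8]{BGM} showed that $G/K$ is $G$-simple when the identity component $K^0$ is transitive on the unit tangent sphere. Schueth \cite{Schueth} treated generic left-invariant metrics on certain groups. Our subject is the main theorem of Petrecca and R\"oser \cite{PR}.

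\begin{thmintro}[see Thm.~\ref{thm:main}]\label{intro:main}
A compact irreducible symmetric space $G/K$ is $G$-simple precisely when its rank is one.
\end{thmintro}

The difficulty is to find, in higher rank, two spherical representations that have the same eigenvalue and are neither equivalent nor dual. In \cite{PR} the half sum of the positive restricted roots is tabulated for each Cartan type. A reflection read off from the table handles rank at least three, and ten cases of rank two are computed one by one. De Oliveira and Marrocos \cite{OM} discuss these coincidences in terms of weights lying on a common sphere.

The closest work is that of Lauret and Rossi Bertone. They show that a standard homogeneous space with two linearly independent spherical weights is not $G$-simple \cite[Thm.~4.2]{LRB}. With the known description of the spherical weights of a symmetric pair, this gives them a shorter proof of Theorem~\ref{intro:main} for simply connected spaces. We use their reduction to two weights, and we prove the criterion from the single identity
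\[
(k^2-D)^2+4k^2D=(k^2+D)^2.
\]
It yields \emph{three} explicit weights with the same eigenvalue. An irreducible real module has at most two complex constituents, so dual representations never have to be identified. There are no tables and no case distinctions, the only arithmetic is the clearing of denominators, and the space need not be simply connected.

The statement of the criterion belongs to \cite{LRB}. We have not seen its proof there, and our comparison rests on the statement and on the way it is applied. A related elementary fact is that integer-valued quadratic polynomials of non-zero discriminant are not injective on the lattice points of a plane cone \cite{Gj}.

Both earlier proofs of Theorem~\ref{intro:main} depend on the Cartan--Helgason theorem, and hence on restricted roots. Quoting it is the quickest way to finish, and we do so first. We then show that a short count of $K$-invariant functions can take its place. The argument then no longer needs the space to be symmetric.

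\begin{thmintro}[see Thm.~\ref{thm:general}]\label{intro:general}
Let $G$ be compact, connected and semisimple, and let $G/K$ have dimension at least two. The standard metric is $G$-simple precisely when $K$ is transitive on the unit tangent sphere.
\end{thmintro}

In particular, the condition of \cite{BGM} is necessary for isotropy irreducible spaces, a point left open in \cite{PR}. For simply connected strongly isotropy irreducible spaces this is proved in \cite[Thm.~1.1]{LRB}, together with the list of the pairs that occur, by going through a classification with $10$ families and $33$ isolated cases.

Section~\ref{sec:eigen} fixes the notation and constructs the three weights. Section~\ref{sec:symm} completes the proof of Theorem~\ref{intro:main}. Section~\ref{sec:general}, which does not use Section~\ref{sec:symm}, proves Theorem~\ref{intro:general} and recovers Theorem~\ref{intro:main} from it.

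\section{The eigenspaces of a standard homogeneous space}\label{sec:eigen}

\subsection{Setting and notation}
Throughout, $G$ is a compact connected semisimple Lie group and $K$ is a closed subgroup, possibly disconnected. We give $M=G/K$ the \emph{standard metric}, induced by minus the Killing form, and write $\lie g=\lie k\oplus\lie m$ for the orthogonal splitting.

Fix a maximal torus and positive roots, with half sum $\delta$. The Killing form induces a Euclidean inner product $(\cdot,\cdot)$ on the real span of the roots, and the inner product of any two weights is rational. Let $V_\mu$ be the irreducible complex $G$-module of highest weight $\mu$, and put
\[
m_\mu=\dim V_\mu^K,\qquad \Gamma=\{\mu: m_\mu>0\}.
\]
The elements of $\Gamma$ are the \emph{spherical weights}. We use the Peter--Weyl theorem and the formula for the Casimir eigenvalue in the following form.

\begin{thm}[see \cite{Knapp,Takeuchi}]\label{thm:PW}
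The space $L^2(M,\C)$ is the Hilbert sum of its isotypical components $I_\mu\cong V_\mu^{\oplus m_\mu}$, $\mu\in\Gamma$. They consist of real analytic functions, and $\Delta$ acts on $I_\mu$ as the scalar
\[
\lambda(\mu)=(\mu,\mu+2\delta).
\]
\end{thm}

It is well known that \emph{$\Gamma$ is closed under addition}. Indeed, let $f\in I_\mu$ and $h\in I_\nu$ be highest weight vectors. Then $fh\neq0$ by analyticity, and $fh$ is a highest weight vector of weight $\mu+\nu$ by the Leibniz rule.

\subsection{Real eigenspaces}
One observation about real modules will be enough.

\begin{lemma}\label{lem:real}
If $M$ is $G$-simple, then each $E_\lambda$ is a sum of at most two irreducible complex modules.
\end{lemma}

\begin{proof}
As a real module, $E_\lambda=U\oplus iU$ with $U=E_\lambda\cap C^\infty(M,\R)$ irreducible. It has length two, so it is not a direct sum of three non-zero submodules.
\end{proof}

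\subsection{Three weights with one eigenvalue}
This is the heart of the proof.

\begin{prop}[cf.~{\cite[Thm.~4.2]{LRB}}]\label{prop:three}
If $\Gamma$ contains linearly independent weights $\alpha$ and $\beta$, then $\lambda$ takes the same value at three distinct points of $\Gamma$. Consequently $M$ is not $G$-simple.
\end{prop}

\begin{proof}
We work in the plane with basis $\alpha,\beta$, and put $L=\Z\alpha+\Z\beta$. Points of $L$ with positive coordinates belong to $\Gamma$. Let $\rho$ be the orthogonal projection of $\delta$ to the plane, so that $\lambda(\mu)=|\mu+\rho|^2-|\rho|^2$ there. The inner products of $\alpha,\beta,\delta$ are rational, so $\rho$ has rational coordinates.

Pick $x\in\rho+L$ with positive coordinates. By rationality there is a non-zero $v\in L$ orthogonal to $x$, and $D=|v|^2/|x|^2$ is rational. Replacing $v$ by a multiple, we may assume that $Dx\in L$. Let $k$ be a large integer congruent to $1$ modulo the denominators of the coordinates of $x$, and set
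\begin{equation}\label{eq:three}
\mu_0=(k^2+D)x-\rho,\qquad \mu_\pm=(k^2-D)x\pm2kv-\rho .
\end{equation}
These points are distinct, since their components along $v$ differ. They are congruent to $x-\rho$ modulo $L$, so they lie in $L$. After division by $k^2$ they tend to $x$, so for large $k$ their coordinates are positive and they lie in $\Gamma$. Finally,
\[
|\mu_\pm+\rho|^2=\bigl((k^2-D)^2+4k^2D\bigr)|x|^2=(k^2+D)^2|x|^2=|\mu_0+\rho|^2 .
\]
Thus $\lambda(\mu_+)=\lambda(\mu_-)=\lambda(\mu_0)$, and Lemma~\ref{lem:real} gives the last assertion.
\end{proof}

\section{Compact symmetric spaces}\label{sec:symm}

In this section $(G,K)$ is a compact irreducible symmetric pair. Thus $G$ is semisimple, $[\lie m,\lie m]\subset\lie k$, and every invariant metric is a multiple of the standard one. The rank is the dimension of a maximal abelian subspace of $\lie m$. (As usual this excludes the circle, which has rank one and is plainly $\SO(2)$-simple.)

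\subsection{Spherical weights}
We need only the following part of the classical theory.

\begin{thm}[Cartan--Helgason, see {\cite[Ch.~V, \S4]{Helgason}} and \cite{Takeuchi}]\label{thm:CH}
Suppose that $G$ is simply connected and $K$ is connected. Then $m_\mu\le1$ for all $\mu$, and the dimension of the real span of $\Gamma$ is the rank of $G/K$.
\end{thm}

The two assumptions can be dropped. Replacing $G$ by its universal cover, and $K$ by its preimage, changes neither $\Gamma$ nor the multiplicities. Next, $V_\mu^K\subset V_\mu^{K^0}$, so $m_\mu\le1$ and every weight that is spherical for $K$ is spherical for $K^0$. Conversely, if $f$ is a highest weight vector of weight $\mu$ in $C^\infty(G/K^0,\C)$, then $g\mapsto\prod_{a\in K/K^0}f(ga)$ is one of weight $|K/K^0|\,\mu$ in $C^\infty(G/K,\C)$. Hence the two sets of spherical weights have the same span.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
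Let $(G,K)$ be a compact irreducible symmetric pair. In rank one, $G/K$ is $G$-simple in both the real and the complex sense. In higher rank it is $G$-simple in neither.
\end{thm}

\begin{proof}
In higher rank $\Gamma$ contains two independent weights, and Proposition~\ref{prop:three} applies.

In rank one $\Gamma$ lies on the ray through a dominant weight $\omega\ne0$. Since $(\omega,\delta)\geq0$, the function $\lambda(t\omega)=t^2|\omega|^2+2t(\omega,\delta)$ is strictly increasing for $t\ge0$. So each eigenspace is a single $I_\mu$, which is irreducible because $m_\mu=1$.
\end{proof}

\begin{example}
For $\SU(3)/\SO(3)$, let $\alpha,\beta$ be twice the fundamental weights. Then $\lambda(a\alpha+b\beta)$ is proportional to $a^2+ab+b^2+\frac32(a+b)$. Take $x=\rho=\frac12(\alpha+\beta)$ and $v=3(\alpha-\beta)$, so that $D=12$. With $k=13$, formula \eqref{eq:three} gives $(a,b)=(90,90)$, $(156,0)$ and $(0,156)$, with common value $24570$. Here $\mu_+$ and $\mu_-$ define dual representations, and it is $\mu_0$ that forces the real eigenspace to split.
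\end{example}

\section{Beyond symmetric spaces}\label{sec:general}

We return to the setting of Section~\ref{sec:eigen} and make no further use of Theorem~\ref{thm:CH}.

\subsection{Counting invariant functions}
The count below is an elementary instance of a familiar principle: the growth of multiplicities detects the dimension of an orbit space. See \cite{BH,Donnelly} for its spectral form and \cite{AP} for its algebraic form. The last part of the proof is the classical argument with zonal functions \cite{BGM}, included for completeness.

\begin{thm}\label{thm:general}
Let $M=G/K$ carry the standard metric, with $\dim M\ge2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is complex $G$-simple;
\item[(b)] $M$ is $G$-simple;
\item[(c)] $K$ is transitive on the unit sphere of $\lie m$.
\end{enumerate}
\end{thm}

Since the sphere is connected, (c) is equivalent to the transitivity of $K^0$.

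\begin{proof}
Clearly (a) implies (b). Write $o=eK$.

\emph{(b) implies (c).} Put $F_r=\bigoplus_{|\mu|\le r}I_\mu$. Every weight of $V_\mu$ has length at most $|\mu|$, and weights add under multiplication of functions, so $F_rF_s\subset F_{r+s}$. By Lemma~\ref{lem:real} we have $m_\mu\le2$. By Proposition~\ref{prop:three}, $\Gamma$ consists of points of the weight lattice on a single line. Therefore
\begin{equation}\label{eq:growth}
\dim F_r^K=\sum_{|\mu|\le r}m_\mu^2=O(r)\qquad(r\to\infty).
\end{equation}

Suppose that (c) fails, so that a small geodesic sphere $S$ about $o$ contains two distinct $K$-orbits. By averaging over $K$, choose smooth real $K$-invariant functions $f,h$ on $M$ such that $f$ is the distance from $o$ near $S$, while $h$ is $0$ on one of the two orbits and $1$ on the other. As $S$ is connected, the differential of $h|_S$ is non-zero somewhere, and there $df\wedge dh\ne0$.

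The partial sums of the eigenfunction expansions of $f$ and $h$ are real and $K$-invariant, and they converge in $C^1$. We may therefore assume that $f,h\in F_r^K$ for some $r$, still with $df\wedge dh\neq0$ at some point. The image of $(f,h)\colon M\to\R^2$ then contains an open set. So the $(n+1)^2$ functions $f^ih^j$, $0\le i,j\le n$, are linearly independent. They lie in $F_{2nr}^K$, which contradicts \eqref{eq:growth} for large $n$.

\emph{(c) implies (a).} Let $0\ne f\in E_\lambda^K$. Since $f$ is analytic, its Taylor series in normal coordinates at $o$ has a first non-zero homogeneous term $p$, say of degree $d$. By (c), $p(X)=c|X|^d$. The terms of degree $d-2$ in $\Delta f=\lambda f$ show that $p$ is harmonic on $\lie m$. A harmonic function that is constant on a sphere is constant inside it, so $d=0$, that is, $f(o)\neq0$. Hence $\dim E_\lambda^K\le1$. By Theorem~\ref{thm:PW}, every irreducible summand of $E_\lambda$ contains a non-zero $K$-fixed vector, so there is only one summand.
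\end{proof}

\subsection{Symmetric spaces without restricted roots}
To deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:general}, we recall why (c) means rank one for a symmetric pair. For $X,Y\in\lie m$ and $Z\in\lie k$ we have $\langle[Z,X],Y\rangle=\langle Z,[X,Y]\rangle$ and $[X,Y]\in\lie k$. So the normal space in $\lie m$ to the $K$-orbit of a unit vector $X$ is the centralizer of $X$ in $\lie m$. The orbit is thus open in the unit sphere exactly when this centralizer is $\R X$. This holds for all $X$ exactly in rank one, and all orbits in the connected sphere are open exactly when (c) holds.

\subsection{Isotropy irreducible spaces}
Finally, let $G$ be any compact connected Lie group acting almost effectively on $G/K$, with irreducible isotropy representation of dimension at least two. The center of $\lie g$ injects into $(\lie g/\lie k)^K=0$, so $G$ is semisimple. Every invariant metric is a multiple of the standard one, so Theorem~\ref{thm:general} applies to it. For these spaces, the sufficient condition of \cite{BGM} is therefore also necessary.

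\end{document}
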